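\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pa}{\phi^{\parallel}}
\newcommand{\pe}{\phi^{\perp}}
\newcommand{\hpa}{\hat\phi^{\parallel}}
\newcommand{\hpe}{\hat\phi^{\perp}}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\EE}{\mathbb E}
\renewcommand{\refname}{REFERENCES}
\begin{document}

\begin{center}
{\LARGE\bf The Zero Tension Limit of the\\[4pt] Virasoro Operators and the\\[4pt] Ordering Problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the zero tension limit of the closed bosonic string can be taken on the operators themselves, and not only on their commutation relations. In any dimension the coordinates, the momenta and the normal ordered constraints, quantized with positive metric, converge to self-adjoint operators of the null string. The limit is Poincar\'e covariant and has no central extension. It contains a superselected einbein. We also prove that superselection is unavoidable: in no regular representation, and with no ordering, are both constraints of the null string functions of the coordinates and momenta alone.
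\end{abstract}


When the tension $T$ of a string goes to zero its points move along light rays, and one is left with the null string of Schild \cite{Schild}. The quantum theory of this object has depended from the start on a choice of ordering. Hermitian ordering gives no critical dimension \cite{LRSS}, while normal ordering gives 26 \cite{GRR} (see also \cite{ILST}). Lizzi \cite{Lizzi} wrote the two Virasoro algebras so that $T$ appears in the structure constants, and observed that the central term vanishes with $T$. The contracted algebra is now known as BMS$_3$ \cite{Bagchi}, and the orderings are associated with three vacua, called induced, flipped and oscillator \cite{three}. The induced vacuum is the one related to $T\to0$. It gives no critical dimension, either in the light cone gauge \cite{BMS} or in BRST quantization with a zeta function prescription \cite{ChenHu}. A recent review is \cite{review}.

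These results concern commutators. The induced vacuum is an eigenstate of the momentum modes, so it cannot be normalized in a regular representation of the fields. The constructions of invariant states in Hilbert space give up continuity. This is so for the anomaly free quantization of the tensile string in \cite{Thiemann}, see \cite{HP}, and for the ground states of the massless Carrollian scalar in \cite{FPT}, where regular Gaussian states are also studied. For the BMS$_3$ group alone, without string fields, induced representations were described in terms of quasi-invariant measures in \cite{BO}, and related to Virasoro modules at the Lie algebra level in \cite{CGOR}.

In this note we prove two results. Theorem 1 promotes the limit of \cite{Lizzi} to a limit of self-adjoint operators. To our knowledge it gives the first regular, positive metric representation of the null string together with its constraints. Theorem 2 shows that no such representation can be obtained by ordering the constraints at $T=0$. It covers all regular representations, Gaussian or not.

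We begin with the tensile string. Let $\sigma\in\mathbb R/2\pi\mathbb Z$, and write $\oint$ for $\int d\sigma/2\pi$. The target metric is $\eta={\rm diag}(\eta_1,\dots,\eta_d)$ with $\eta_\mu=\pm1$. For smooth real test functions, $X(h)=\oint h_\mu X^\mu$ and $P(f)=\oint f^\mu P_\mu$ satisfy
\begin{equation}
[X(h),P(f)]=i\oint h_\mu f^\mu . \label{ccr}
\end{equation}
We call a representation {\it regular} if $e^{iX(h)}$ and $e^{iP(f)}$ are unitary operators on a Hilbert space, obey the Weyl form of (\ref{ccr}), and are strongly continuous in $h,f\in C^\infty$. The constraints are
\begin{equation}
\pe(g)=\oint g\,(P^2+T^2X'^2),\qquad \pa(v)=\oint v\,P_\mu X'^\mu .
\end{equation}
Modes are defined by $P_n=\oint e^{in\sigma}P$, and so on. For each $\mu$ put
\begin{equation}
a_n=P_n-inTX_n,\qquad \tilde a_n=P_{-n}-inTX_{-n}.
\end{equation}
These are two commuting sets of oscillators, with $a_n^\dagger=a_{-n}$ and $[a_m,a_n]=2Tm\,\delta_{m+n,0}$. Let $\HH_T$ be their positive metric Fock space, tensored with $L^2(\mathbb R^d)$ for the zero modes. With $L^\mu_m=\frac1{4T}\sum_n:\!a^\mu_{m-n}a^\mu_n\!:$ the normal ordered constraints are
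\begin{equation}
\pe_m=2T\sum_\mu\eta_\mu(L^\mu_m+\tilde L^\mu_{-m}),\qquad
\pa_m=\sum_\mu(L^\mu_m-\tilde L^\mu_{-m}),
\end{equation}
and they satisfy
\begin{align}
[\pa_m,\pa_n]&=(m-n)\pa_{m+n},\qquad [\pe_m,\pe_n]=4T^2(m-n)\pa_{m+n},\nonumber\\
[\pa_m,\pe_n]&=(m-n)\pe_{m+n}+\frac{cT}{3}(m^3-m)\,\delta_{m+n,0}, \label{alg}
\end{align}
where $c=\sum_\mu\eta_\mu$. Up to normalization this is the algebra of \cite{Lizzi}. For Euclidean or transverse coordinates $c=d$. For a Minkowski target $c=d-2$, because we need a positive norm to speak of convergence, and so quantize the time coordinate with positive norm and negative energy, as in \cite{CJZ}.

We denote by $H$ the operator $\pe_0$ with all $\eta_\mu$ replaced by $1$. For $K\ge0$ it is the sum of two commuting positive parts,
\begin{equation}
H=H^{\le K}+H^{>K},\qquad
H^{>K}=\sum_\mu\sum_{n>K}(a^\mu_{-n}a^\mu_n+\tilde a^\mu_{-n}\tilde a^\mu_n).
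\end{equation}
The smeared constraints are essentially self-adjoint on the vectors of bounded $H$, and the energy bounds of \cite{GW} give, with $C$ independent of $T$,
\begin{equation}
\|\pe_m\Psi\|\le C(1+|m|)^{3/2}\|(H+T)\Psi\| . \label{bound}
\end{equation}

We will work in the momentum representation, $\HH_T=L^2(\Gamma_T)$. Here $\Gamma_T$ is the centred Gaussian measure on the Sobolev space $W^{-2,2}(S^1,\mathbb R^d)$ whose modes $P_{\mu,n}$, $n\ge0$, are independent with variance $\frac T2\max(n,1)$. For $n>0$ one has $a_n=nT\,\partial/\partial P_{-n}$ and $\tilde a_n=nT\,\partial/\partial P_n$. If a measure $\lambda$ is quasi-invariant under a transformation $\rho$, we write
\begin{equation}
U(\rho)F=\Big(\frac{d\rho_*\lambda}{d\lambda}\Big)^{1/2}F\circ\rho^{-1}. \label{koop}
\end{equation}
These operators are unitary on $L^2(\lambda)$ and multiply without phases.

The measure $\Gamma_T$ is quasi-invariant under the shifts $P\to P+h$ with $h\in L^2$, and (\ref{koop}) is then $e^{iX(h)}$. It is also quasi-invariant under orientation preserving $C^2$ diffeomorphisms $\chi$, acting by $(\chi_*P)(f)=P(f\circ\chi)$; compare \cite{Segal}. Indeed, apart from a finite rank term, $\chi$ changes the covariance by $\oint\!\oint k(x,y)f'(x)f'(y)$, where
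\[
k(x,y)=-T\log\left|\frac{\sin\frac12(\chi^{-1}x-\chi^{-1}y)}{\sin\frac12(x-y)}\right| .
\]
This kernel is $C^1$, so $\sum|mn||k_{mn}|^2<\infty$. The same holds for $\chi^{-1}$, and the Feldman--H\'ajek criterion applies. For the flow of a smooth vector field $v$, both $U(\exp tv)$ and $e^{it\pa(v)}$ implement the same transformation of the irreducible fields. Both commute with complex conjugation, which exchanges $a_n$ and $\tilde a_n$. Hence they are equal.

We now turn to the null string, whose operators carry a hat.

\medskip\noindent{\bf Theorem 1.} {\it For every $d\ge1$ and every signature there is a separable Hilbert space $\hat\HH$ with the following properties.

{\rm(a)} It carries a regular representation $\hat X,\hat P$ of (\ref{ccr}). It also carries commuting, strongly continuous unitary representations of the Poincar\'e group of $\eta$ and of ${\rm Diff}_+(S^1)\ltimes{\rm Vect}(S^1)$, without central extension, which act on the fields as in the classical theory. The generators of the second group are $\hpa(v)$ and $\hpe(g)=\oint g\hat P^2$.

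{\rm(b)} There are unitary maps $V_T:\hat\HH\to\HH_T$ such that, strongly,
\begin{equation}
\lim_{T\to0}V_T^{-1}e^{iA}V_T=e^{i\hat A},\qquad A=X(h),\ P(f),\ \pa(v),\ \pe(g), \label{limit}
\end{equation}
for all smooth real test functions.}
\medskip

Thus the tensile string contracts to the null string as a unitary representation, in the spirit of \cite{MN}. All products of the operators in (\ref{limit}) converge as well.

To prove (a) we need a measure on continuous momentum densities which is quasi-invariant under shifts, diffeomorphisms and Lorentz transformations. A Brownian loop has only the first property, because the other transformations change its quadratic variation. We therefore make the quadratic variation random.

The first ingredient is a random diffeomorphism of the kind introduced by Shavgulidze \cite{Shav}. Let $x$ be uniform on the circle. Let $w$ be an independent real Gaussian loop with $w_0=0$ and mode variances $n^{-6}$, and put
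\begin{equation}
\chi(s)=x+\frac{\int_0^s e^{w}\,ds'}{\oint e^{w}} .
\end{equation}
The loop $w$ lies in the mean zero Sobolev space $B=W^{2,2}_0$, and its Cameron--Martin space is $B_1=W^{3,2}_0$. Thus $\chi$ is of class $W^{3,2}\subset C^2$. For a smooth diffeomorphism $\rho$, the map $\chi\to\rho\circ\chi$ reads
\[
x\to\rho(x),\qquad w\to w+G_x(w),\qquad G_x(w)=\log\rho'\circ\chi-\oint\log\rho'\circ\chi .
\]
Ramer's theorem \cite{Ramer} implies that a homeomorphism $1+G$ of $B$ preserves the Gaussian measure class under the following conditions: $G:B\to B_1$ is $C^1$, the restriction $DG|_{B_1}$ is Hilbert--Schmidt and continuous in that norm, and $1+DG$ is invertible on $B_1$. Our $G_x$ is smooth from $B$ to $B_1$, and the inclusion $B_1\subset B$ is Hilbert--Schmidt. The inverse of $1+G_x$ has the same form, with $\rho^{-1}$ in place of $\rho$, which gives the last condition. By Fubini's theorem the law of $\chi$ is quasi-invariant.

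Next let $b$ be a Gaussian loop in $\mathbb R^d$ with independent components and mode variances $(1+n^2)^{-1}$. It is continuous, has a constant rate of quadratic variation, and has Cameron--Martin space $W^{1,2}$. Let $\Lambda\in O(\eta)$ have a law equivalent to Haar measure. Take $\chi,b,\Lambda$ independent, and let $\nu$ be the law of
\begin{equation}
p=\Lambda\chi_*b,\qquad\hbox{that is}\qquad p(\sigma)=e(\sigma)\,\Lambda\, b(\chi^{-1}\sigma),\quad e=(\chi^{-1})' .
\end{equation}
Diffeomorphisms, Lorentz transformations and smooth shifts of $p$ are produced respectively by
\[
\chi\to\rho\circ\chi,\qquad \Lambda\to\Lambda'\Lambda,\qquad b\to b+\Lambda^{-1}\chi'\,h\circ\chi .
\]
Each of these preserves the measure class, the last because $\chi'\,h\circ\chi$ is $C^1$. So $\nu$ is quasi-invariant under all three.

The matrix of quadratic variations of $p$ has density ${\rm const}\cdot e^3\Lambda\Lambda^{t}$, whose determinant is ${\rm const}\cdot e^{3d}$. The einbein $e$ is therefore almost surely a Borel function $e_p$ of $p$. The three transformations above show that, almost everywhere,
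\begin{equation}
e_{p+h}=e_p,\qquad e_{\rho_*p}=\rho_*e_p . \label{einbein}
\end{equation}

We set $\hat\HH=L^2(\nu)$. The operators $\hat P(f)$ and $\hpe(g)$ are multiplication by $\oint fp$ and $\oint gp^2$, which need no subtraction since $p$ is continuous. The operators $e^{i\hat X(h)}$, $e^{it\hpa(v)}$ and the Lorentz transformations are given by (\ref{koop}), and space-time translations are $e^{i\hat P(f)}$ with $f$ constant. The Weyl relations and the group laws follow by substitution. In particular the $\hpe(g)$ commute, and
\begin{equation}
U(\rho_1)U(\rho_2)=U(\rho_1\rho_2),\qquad U(\rho)^{-1}\hpe(g)U(\rho)=\hpe\big((g\circ\rho)/\rho'\big).
\end{equation}
This is the integrated form of (\ref{alg}) at $T=0$.

The multiplication operators are strongly continuous by dominated convergence. For the others, a matrix element of (\ref{koop}) between nonnegative vectors is a Hellinger integral $\int(d\lambda_1\,d\rho_*\lambda_2)^{1/2}$. It is upper semicontinuous under weak convergence of measures, hence Borel in $\rho$. A Borel homomorphism of Polish groups is continuous, and (a) is proved.

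We prove (b) in four steps. The idea is to add to $p$ the vacuum fluctuations of the tensile string, taken in the parametrization that $p$ itself determines. This operation commutes exactly with shifts and diffeomorphisms.

{\it Step 1: the maps $V_T$.} Choose measurably $\chi_p$ with $(\chi_p^{-1})'=e_p$. It is unique up to composition on the right with a rotation, and rotations preserve $\Gamma_T$. Take $p$ with law $\nu$ and an independent $\xi$ with law $\Gamma_1$, and put
\begin{equation}
P=p+\sqrt T\,(\chi_p)_*\xi . \label{noise}
\end{equation}
Given $p$, the law of $P$ is $\psi_p^2\,\Gamma_T$, where $\psi_p=e^{iX(p)}U(\chi_p)1$ is a positive unit vector of $\HH_T$. Define
\begin{equation}
J_TF=\EE[F(p)\,|\,P]\,\Big(\int\psi_p^2\,d\nu\Big)^{1/2}.
\end{equation}
This is a linear contraction from $\hat\HH$ to $\HH_T$, and
\[
\|F\|^2-\|J_TF\|^2=\EE\big|F(p)-\EE[F(p)|P]\big|^2 .
\]
If $F$ is a bounded continuous function of finitely many modes, the right side is at most $\EE|F(p)-F(P)|^2$, which tends to zero. By density $\|J_TF\|\to\|F\|$ for every $F$.

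Now take an orthonormal basis $F_j$ of $\hat\HH$. Orthonormalize the first $j(T)$ vectors $J_TF_j$, where $j(T)\to\infty$ slowly enough, and complete them to a basis. This gives unitaries $V_T$ with $\|(V_T-J_T)F\|\to0$ for all $F$. From now on we identify the spaces by $V_T$, so that $\Psi_T\to F$ means $\|\Psi_T-J_TF\|\to0$.

For self-adjoint operators, $A\to\hat A$ will mean strong resolvent convergence. It is equivalent to strong convergence of the unitary groups, and to that of all bounded continuous functions of the operators. It holds if for every $F$ in a core of $\hat A$ there are $\Psi_T\to F$ with $A\Psi_T\to\hat AF$ \cite{RS}.

{\it Step 2: the operators $P$, $X$ and $\pa$.} For the momentum we have
\[
\|e^{iP(f)}J_TF-J_Te^{i\hat P(f)}F\|^2\le\EE\big|(e^{iP(f)}-e^{ip(f)})F(p)\big|^2\to0 .
\]
For the other two let $F\ge0$ and define
\begin{equation}
S_TF=\Big(\int F^2\psi_p^2\,d\nu\Big)^{1/2}. \label{ST}
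\end{equation}
Then $\|S_TF\|=\|F\|$, and $0\le J_TF\le S_TF$ by Jensen's inequality. Hence
\[
\|S_TF-J_TF\|^2\le\|F\|^2-\|J_TF\|^2\to0 ,
\]
that is, $S_TF\to F$. The measure $(S_TF)^2\Gamma_T$ is the distribution of (\ref{noise}) when $p$ has distribution $F^2\nu$. By (\ref{einbein}), shifting or reparametrizing $p$ has the same effect on the conditional law of $P$. Therefore
\begin{equation}
U(\rho)S_TF=S_TU(\rho)F\to U(\rho)F
\end{equation}
for every smooth shift or diffeomorphism $\rho$. Nonnegative functions span $\hat\HH$, so (\ref{limit}) holds for $X(h)$ and $\pa(v)$.

{\it Step 3: the energy.} Write $\|p\|^2=\sum_{\mu,n}|p_{\mu,n}|^2$, and let $\|p\|^2_{\le K}$ and $\|p\|^2_{>K}$ be the parts with $|n|\le K$ and $|n|>K$. We claim that
\begin{equation}
H^{\le K}\to\|p\|^2_{\le K},\qquad H\to\|p\|^2,\qquad H^{>K}\to\|p\|_{>K}^2 . \label{energy}
\end{equation}

The modes $|n|\le K$ define Weyl operators $W(z)$ on a finite dimensional phase space, with a multiplication law independent of $T$. By Step 2, $W[u]=\int u(z)W(z)\,dz$ converges strongly for each Schwartz function $u$. If $Q$ is a monomial in these $X_n$ and $P_n$, then $QW[u]=W[u_Q]$, with $u_Q$ Schwartz and independent of $T$. Since
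\[
H^{\le K}=\sum_\mu\sum_{|n|\le K}\big(P_{-n}P_n+T^2n^2X_{-n}X_n-T|n|\big),
\]
we get $H^{\le K}W[u]F\to\|p\|^2_{\le K}\hat W[u]F$. By the Stone--von Neumann theorem the vectors $\hat W[u]F$ span a core. This gives the first limit in (\ref{energy}).

Next we show that no energy escapes to the high modes. Let $F\ge0$ with $\int F^2\|p\|^2d\nu<\infty$, and let $\Pi$ be the spectral projection of $H^{>0}$ on $[0,\sqrt T]$. In the variable $P/\sqrt T$, both $U(\chi_p)1$ and $H^{>0}/T$ are independent of $T$. So the real functions
\[
\psi'_p=e^{iX(p)}\,\Pi\, U(\chi_p)1
\]
satisfy $\|\psi'_p-\psi_p\|\to0$ for each $p$. Define $\Psi_T$ by (\ref{ST}) with $\psi'_p$ in place of $\psi_p$. Then
\[
\|\Psi_T-S_TF\|^2\le\int F^2\|\psi'_p-\psi_p\|^2d\nu\to0 ,
\]
and $\Psi_T\to F$. The operator $e^{iX(p)}$ shifts $a_n$ by $p_n$ and $\tilde a_n$ by $p_{-n}$, whence
\[
\langle\psi'_p,H^{>K}\psi'_p\rangle^{1/2}\le\|p\|_{>K}+T^{1/4}.
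\]
The quadratic form of $H^{>K}$ is a weighted sum of squared norms of partial derivatives. For each derivative the Schwarz inequality gives $|\partial\Psi_T|^2\le\int F^2|\partial\psi'_p|^2d\nu$, the usual convexity of the kinetic energy. Thus
\begin{equation}
\limsup_{T\to0}\,\langle\Psi_T,H^{>K}\Psi_T\rangle\le\epsilon_K=\int F^2\|p\|^2_{>K}\,d\nu .
\end{equation}
Using $|e^{ix}-1|^2\le2|x|$ and the first limit, we find
\[
\limsup_{T\to0}\|e^{itH}\Psi_T-e^{it\|p\|^2}F\|\le2(2|t|\epsilon_K)^{1/2}.
\]
Since $\epsilon_K\to0$ and such $F$ span a dense subspace, the second limit in (\ref{energy}) follows. The third follows from $e^{itH^{>K}}=e^{itH}e^{-itH^{\le K}}$.

{\it Step 4: the operator $\pe$.} Let $F$ be supported in $\|p\|^2\le E$. As $E$ varies, these vectors form a core for $\hpe(g)$. Take a continuous function $\kappa$ equal to $1$ on $[0,E]$ and to $0$ beyond $E+1$. By (\ref{energy}), the vectors $\Psi_T=\kappa(H)F$ converge to $F$.

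First, $a_n\Psi_T\to p_nF$. Indeed $a_n$ is a combination of self-adjoint operators $A$ of the form $P(f)$ or, for $n\ne0$, $TX(f)$, with $f=\cos n\sigma$ or $\sin n\sigma$. By Step 2 these converge to $\hat P(f)$ and to $0$. Each $A$ is in turn a combination of oscillators with coefficients independent of $T$, so $\|A^2\Psi_T\|$ stays bounded. Truncating $A$ at height $R$ then changes $A\Psi_T$ by $O(1/R)$ uniformly in $T$, and the claim follows. The vectors $a_n\Psi_T$ again have bounded energy, so also $a_ka_n\Psi_T\to p_kp_nF$.

For $K\ge|m|$, the operator $4TL^\mu_m$ is a finite sum of such products plus $2R_K$, where $R_K=\sum_{n>K}a^\dagger_{n-m}a_n$. The commutation relations give
\begin{align}
\|R_K\Psi\|^2&=\sum_{n,k>K}\langle a_{k-m}a_n\Psi,\,a_{n-m}a_k\Psi\rangle+\sum_{n>K}2T(n-m)\|a_n\Psi\|^2\nonumber\\
&\le\sum_{n,k>K-|m|}\|a_ka_n\Psi\|^2+2\sum_{n>K-|m|}2Tn\,\|a_n\Psi\|^2\nonumber\\
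&\le2\,\|H^{>K-|m|}\Psi\|^2 .
\end{align}
By (\ref{energy}) and the bound on the energy, $H^{>K-|m|}\Psi_T\to\|p\|^2_{>K-|m|}F$, which is arbitrarily small for large $K$. The $\tilde a_n$ are treated in the same way, and we obtain
\[
\pe_m\Psi_T\to\Big(\oint e^{im\sigma}p^2\Big)F .
\]
By (\ref{bound}) we may sum this against the Fourier coefficients of any smooth $g$. Hence $\pe(g)\Psi_T\to\hpe(g)F$ on a core, which completes the proof of Theorem 1. $\Box$

For transverse coordinates, $H^{>0}$ is the squared mass of the light cone string, up to normalization and an intercept of order $T$. By (\ref{energy}) it converges to $\|p\|^2_{>0}$. For fixed $\chi$ and $\Lambda$ the loop $p$ is Gaussian with full support, so this operator has continuous spectrum filling $[0,\infty)$. This agrees with the continuous spectrum associated with hermitian ordering \cite{LRSS,Lizzi}.

We now come to the question of ordering. By (\ref{einbein}), multiplication by $e_p(\sigma)$ commutes with both $\hat X$ and $\hat P$, but not with $\hpa$. The fields, which are irreducible for every $T>0$, have become reducible in the limit, and $\hpa$ is no longer a function of them. One might suspect our choice of measure. In fact this behaviour is forced by the equation of motion and by the three constraints $\hpa_0,\hpa_{\pm1}$, which generate the M\"obius group.

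\medskip\noindent{\bf Theorem 2.} {\it Take any regular representation of (\ref{ccr}), in any dimension and signature. Let $\MM$ be the von Neumann algebra generated by the fields, and $\ZZ$ its centre. Suppose that the null string evolution
\begin{equation}
X^\mu\to X^\mu+2\tau P^\mu,\qquad P_\mu\to P_\mu \label{free}
\end{equation}
is implemented by a strongly continuous unitary group $e^{i\tau\hat H}$, and that each M\"obius transformation of the circle is implemented by some unitary operator. Then no density matrix has a M\"obius invariant restriction to $\ZZ$. In particular $\ZZ$ is nontrivial, there is no M\"obius invariant vector, and the unitaries implementing the M\"obius group cannot all lie in $\MM$.}
\medskip

The proof has two parts. Free evolution spreads the short wavelength modes of $X$, which we measure by a smoothing estimate of the type of Kato \cite{Kato}. This lets us attach to $X$ a probability measure on the disc, in the manner of Patterson \cite{Patterson}, whose transformation law excludes an invariant state.

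We use a single coordinate, denoted by $X$. By the theorem of Minlos the commuting operators $X(h)$ have a joint spectral measure on the distributions on the circle. Bounded Borel functions of the distribution $X$ are thus elements of $\MM$. Let $\tilde X(z)$ be the harmonic extension of $X$ to the unit disc, and put
\begin{equation}
y=1-|z|^2,\qquad D_X(z)=y\,|\nabla\tilde X(z)| .
\end{equation}
For a M\"obius map $\gamma$ we have $D_{X\circ\gamma}(z)=D_X(\gamma z)$ and $y(\gamma z)=|\gamma'(z)|\,y(z)$, and the measure $d^2z/y^2$ is invariant. For $N\ge1$ define
\begin{equation}
Z_N(X)=\int_{|z|<1}\frac{y^{3/4}}{1+D_X(z)^2/N^2}\,\frac{d^2z}{y^2}. \label{ZN}
\end{equation}

We first show that $Z_N$ is finite almost everywhere. At $z=re^{i\theta}$ we have $D_X(z)\ge|X(h_z)|$, where $X(h_z)=y\,\partial_r\tilde X(z)$ and
\[
h_z(\sigma)=y\sum_{n\ne0}|n|\,r^{|n|-1}e^{in(\theta-\sigma)},\qquad
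\oint h_z^2=\frac{2(1+r^2)}{y}.
\]
Let $q_\tau=e^{i\tau\hat H}X(h_z)e^{-i\tau\hat H}$ and $B_\tau=(1+q_\tau^2)^{-1/2}$. By (\ref{free}), $q_\tau$ and $q_{\tau'}$ form a Weyl pair whose commutator has modulus $\ell=2|\tau-\tau'|\oint h_z^2$. In the Schr\"odinger representation of this pair, $B_\tau B_{\tau'}$ has Hilbert--Schmidt norm $\pi(2\pi\ell)^{-1/2}$. The Stone--von Neumann theorem then gives
\[
\|B_\tau B_{\tau'}\|\le y^{1/2}|\tau-\tau'|^{-1/2}.
\]
The map $\psi\mapsto(B_\tau\psi)_{0\le\tau\le1}$, multiplied on the right by its adjoint, has kernel $B_\tau B_{\tau'}$. Schur's test yields
\begin{equation}
\int_0^1\|B_\tau\psi\|^2d\tau\le3\,y^{1/2}\|\psi\|^2 .
\end{equation}
So for a unit vector $\psi$ the expectation of $Z_1$ in $e^{-i\tau\hat H}\psi$, integrated over $0\le\tau\le1$, is at most $3\int y^{-3/4}d^2z<\infty$. The spectral projection on $\{Z_1=\infty\}$ therefore annihilates $e^{-i\tau\hat H}\psi$ for almost every $\tau$, and by continuity it annihilates $\psi$. Thus $0<Z_N\le N^2Z_1<\infty$ almost everywhere.

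Divide the integrand of (\ref{ZN}) by $Z_N$ to get a probability measure $m_N$ on the disc, which depends on $X$. For $u$ continuous on the closed disc, the integral $m_N(u)$ is a bounded function of $X$. We use the M\"obius involution
\[
\gamma(z)=\frac{1-2z}{2-z},\qquad |\gamma'(z)|=\frac3{|2-z|^2}\in[\tfrac13,3].
\]
The change of variable $z\to\gamma z$ in (\ref{ZN}) shows that
\begin{equation}
C_N(X)=\log\frac{Z_N(X\circ\gamma)}{Z_N(X)}=\log m_N\big(|\gamma'|^{3/4}\big). \label{CN}
\end{equation}
So $C_N$ is bounded uniformly in $N$, and $C_N(X\circ\gamma)=-C_N(X)$.

Conjugation by $e^{iP(f)}$ shifts $X$ by a smooth function, and changes $D_X$ by at most a constant $c_f$. The function $\log(1+D^2/N^2)$ has slope at most $1/N$ in $D$. The density of $m_N$ therefore changes by a factor between $e^{-2c_f/N}$ and $e^{2c_f/N}$. Let $Y_N$ stand for $m_N(u)$ or $C_N$. It commutes with every $e^{iX(h)}$, and we have just seen that its commutator with $e^{iP(f)}$ tends to zero in norm. Every weak cluster point of the bounded sequence $Y_N$ thus lies in $\ZZ$.

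Suppose now that a density matrix defines a state $\omega$ which is M\"obius invariant on $\ZZ$. For each M\"obius automorphism $\alpha$ of $\MM$, the functional $\omega\circ\alpha-\omega$ is normal and vanishes on $\ZZ$. Hence
\begin{equation}
\omega(\alpha(Y_N))-\omega(Y_N)\to0\qquad\hbox{as }N\to\infty . \label{asy}
\end{equation}
Applied to $\gamma$ and $C_N$, this gives $\omega(C_N)\to0$. Along a subsequence the probability measures $u\mapsto\omega(m_N(u))$ converge to a probability measure $\bar m$ on the closed disc. By (\ref{asy}) applied to rotations, $\bar m$ is rotation invariant. Jensen's inequality and (\ref{CN}) give
\begin{equation}
0=\lim\omega(C_N)\le\log\bar m\big(|\gamma'|^{3/4}\big). \label{jensen}
\end{equation}
On the other hand, the mean of $|\gamma'|$ on the circle $|z|=r$ is $3/(4-r^2)$. By concavity the mean of $|\gamma'|^{3/4}$ is less than $1$ for $r<1$. It is less than $1$ for $r=1$ too, since $|\gamma'|$ is not constant there. Hence $\bar m(|\gamma'|^{3/4})<1$, which contradicts (\ref{jensen}). The last sentence of the theorem follows, because a trivial centre, an invariant vector, or implementers lying in $\MM$ would each give an invariant state on $\ZZ$. $\Box$

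An ordering prescription defines a constraint as a limit of self-adjoint functions of finitely many modes, possibly with subtractions. If the limit exists in the strong resolvent sense, its exponential lies in $\MM$. By Theorem 2, no prescription in any regular representation produces both $\hpe_0$ and $\hpa_0,\hpa_{\pm1}$ with their classical action on the fields, whatever central terms are allowed. The assumption $T=0$ is essential, since normal ordering succeeds for every $T>0$. In Theorem 1 the sum over modes is done first and the tension is removed afterwards, and the two limits cannot be exchanged.

The three vacua of \cite{three} fit this result. The induced vacuum is not regular, and the flipped vacuum has an indefinite metric. The oscillator vacuum gives an irreducible Fock representation in which the diffeomorphisms are implemented, so the evolution (\ref{free}) cannot be implemented by a continuous unitary group there.

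We have worked, as in \cite{Lizzi}, before the constraints are imposed. We have not constructed physical states or a ghost sector, and we do not claim that the limit representation is unique. Within this setting, the central extension vanishes with $T$ in a true operator limit, in every dimension and with positive norm. Lorentz boosts, which do not preserve the class of $\Gamma_T$, are unitarily implemented in the limit. In exchange the null string must have superselected quantities on which the reparametrizations act, and in our representation these include an einbein along the string.

\end{document}
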